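\documentclass[11pt]{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=cyan,linkcolor=teal]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\calF}{\mathcal F}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\deG}{\partial\Gamma}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Gr}{{\rm Gr}}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Bowen rigidity for hyperconvex representations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

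\begin{document}

\begin{abstract}
Farre, Pozzetti, and Viaggi showed that a fully hyperconvex surface group representation in $\PSL(d,\C)$ is conjugate into $\PSL(d,\R)$ exactly when its limit set has Hausdorff dimension 1. We give a short proof of both implications, based on the triangle inequality in the plane, linear algebra, and the cocompactness of the action on triples of points at infinity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\G$ be the fundamental group of a closed oriented surface of genus at least two. When a Fuchsian representation of $\G$ is deformed to a quasi-Fuchsian one in $\PSL(2,\C)$, its invariant circle becomes a Jordan curve in the Riemann sphere. Bowen \cite{Bow} discovered a dichotomy for this curve: Either it is still a round circle, or its Hausdorff dimension is larger than 1.

The same dichotomy holds for {\em fully hyperconvex} representations $\rho:\G\to\PSL(d,\C)$, $d\ge2$. These are Anosov representations with a boundary map $\xi:\deG\to\calF(\C^d)$ into the full flag manifold, written $\xi(w)=(w^1\subset\cdots\subset w^{d-1})$, such that for every $z\in\deG$ and every $1\le k\le d-1$ the {\em tangent projection}
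\[
\begin{array}{cccc}
\xi^k_z:&\deG\setminus\{z\}&\to&\bP(z^{k+1}/z^{k-1})\setminus\{[z^k]\}\cong\C\\
&w&\mapsto&[w^{d-k}\cap z^{k+1}]
\end{array}
\]
is injective. Asking this for a single $k$ defines {\em $k$-hyperconvexity} (see \S\ref{s.hyp}). Quasi-Fuchsian representations, Hitchin representations, and small complex deformations of the latter are all fully hyperconvex. Our goal is a simple proof of the following result, in which dimension refers to any Riemannian metric on $\calF(\C^d)$.

\begin{thmA}[{Farre--Pozzetti--Viaggi \cite[Theorem A]{FPV}}]\label{t.A}
A fully hyperconvex representation $\rho:\G\to\PSL(d,\C)$ is conjugate into $\PSL(d,\R)$ if and only if its limit set $\Lambda=\xi(\deG)\subset\calF(\C^d)$ satisfies $\Hdim(\Lambda)=1$.
\end{thmA}

That real representations have limit sets of dimension 1 is due to Pozzetti--Sambarino--Wienhard \cite{PSW}, together with Pozzetti--Sambarino \cite{PS} for the full flag manifold. Near the Hitchin locus the converse was first obtained in \cite{BPSW}. The proof in \cite{FPV} starts from the formula of \cite{PSW,PS} expressing $\Hdim(\Lambda)$ through root entropies. It fills the tangent projections with harmonic maps to $\mathbb H^3$, dominates the root spectra by the length spectra of hyperbolic surface laminations, and bounds the entropy of these laminations from below. It ends with an argument on traces and Zariski closures. More recently, Barman--Gupta \cite{BG} gave another proof for representations obtained by bending a $d$-Fuchsian one, using planar networks and equidistribution of closed geodesics.

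From this body of work we keep only the tangent projections, which come from property (H) of Labourie \cite{Lab} and were developed in \cite{PSW,BP,FPV2,FPV}. Call the $k$-th tangent projections {\em straight} if, for every $z$, the image of $\xi^k_z$ lies in a real affine line. Our proof has two independent steps. The first concerns one $k$ at a time.

\begin{thmA}\label{t.B}
Let $\rho:\G\to\PSL(d,\C)$ be $k$-hyperconvex, with limit set $\Lambda^{d-k}\subset\Gr_{d-k}(\C^d)$. Either the $k$-th tangent projections are straight, or $\Hdim(\Lambda^{d-k})>1$.
\end{thmA}

Here is the idea. If one arc of one projection is straight, zooming in with $\G$ shows that all the projections are. If no arc is straight, the strict triangle inequality finds in every arc two disjoint subarcs whose chords add up to more than its own chord. By cocompactness this persists when the chords are raised to a fixed power $s>1$, and an induction on the size of a cover shows that the dimension is at least $s$.

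The principle that a curve which is nowhere flat, uniformly at all scales, has dimension larger than 1 is due to Bishop--Jones \cite{BJ}, who applied it to Kleinian limit sets. Azzam \cite{Azz} extended it to metric spaces. We need only an easy instance of it, which we prove directly.

The second step recovers the representation from its projections.

\begin{thmA}\label{t.C}
Let $\rho:\G\to\PSL(d,\C)$ be fully hyperconvex. If its tangent projections are straight for every $k$, then $\Lambda$ is a rectifiable curve and $\rho$ is conjugate into $\PSL(d,\R)$.
\end{thmA}

To see this we write the flags transverse to $\xi(z)$ as unipotent triangular matrices, as is customary in the theory of positivity \cite{Lus,FG}. The tangent projections are then the entries just above the diagonal. Cocompactness shows that, in the relative position of two nearby limit flags, all the higher entries are of second order. So if the projections are real, hence monotone, the whole curve is Lipschitz and real.

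Besides the standard properties of surface groups and of Anosov boundary maps listed in \S\ref{s.hyp}, the proofs of Theorems \ref{t.A}, \ref{t.B}, and \ref{t.C} use no outside results. In \S\ref{s.complements} we record two further consequences, which do rely on the literature.

\section{Hyperconvex representations}\label{s.hyp}

In this section we fix notation and attach a plane curve to each triple of points at infinity.

\subsection{Triples at infinity}
We realize $\G$ as a cocompact lattice in $\PSL(2,\R)$ and identify $\deG$ with the circle $\partial\mathbb H^2$. Let $T$ be the space of ordered triples of distinct points of $\deG$. For $\tau=(x,y,z)\in T$, let $I_\tau$ be the closed arc from $x$ to $y$ that avoids $z$. We use two classical facts.
\begin{itemize}
\item[(S1)] The quotient $T/\G$ is compact, and $\G$ preserves each of the two connected components of $T$.
\item[(S2)] Every $\g\neq1$ has two fixed points $\g^\pm$, and $\g^{\pm n}w\to\g^\pm$ for $w\neq\g^\mp$. The pairs $(\g^-,\g^+)$ are dense in $\deG\times\deG$.
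\end{itemize}

\subsection{Anosov and hyperconvex representations}
A $j$-Anosov representation $\rho:\G\to\PSL(d,\C)$ is also $(d-j)$-Anosov and has a continuous equivariant boundary map $\deG\to\Gr_j(\C^d)$, written $w\mapsto w^j$, whose image we denote by $\Lambda^j$ (see \cite{Lab,GW}). These maps have the following properties:
\begin{itemize}
\item They are transverse: $w^{d-j}\oplus z^j=\C^d$ for $w\neq z$.
\item They are nested: $w^i\subset w^j$ for $i<j$, whenever both are defined.
\item They preserve the dynamics: $(\g^+)^j$ is the attracting fixed point of $\rho(\g)$ in $\Gr_j(\C^d)$.
\end{itemize}
By convention every representation is $0$- and $d$-Anosov, with $w^0=0$ and $w^d=\C^d$.

Suppose that $\rho$ is $\{k-1,k,k+1\}$-Anosov. For $w\neq z$, transversality shows that $w^{d-k}\cap z^{k+1}$ is a line not contained in $z^k$. It therefore defines a point $\xi^k_z(w)$ of the complex affine line
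\[
A^k_z:=\bP(z^{k+1}/z^{k-1})\setminus\{[z^k]\}.
\]

\begin{dfn}[{Hyperconvexity, \cite[\S5.2]{FPV}}]
The representation $\rho$ is {\em $k$-hyperconvex} if it is $\{k-1,k,k+1\}$-Anosov and $\xi^k_z:\deG\setminus\{z\}\to A^k_z$ is injective for every $z$. It is {\em fully hyperconvex} if this holds for all $1\le k\le d-1$.
\end{dfn}

\subsection{Normalized projections}
Let $\rho$ be $k$-hyperconvex.

\begin{dfn}[Normalized projection]
For $\tau=(x,y,z)\in T$, we denote by $f^k_\tau:\deG\setminus\{z\}\to\C$ the map $\xi^k_z$ read in the unique affine coordinate on $A^k_z$ for which $f^k_\tau(x)=0$ and $f^k_\tau(y)=1$.
\end{dfn}

Each $f^k_\tau$ is injective, and the $k$-th tangent projections are straight if and only if every $f^k_\tau$ is real valued.

\begin{lem}\label{l.basic}
Let $\tau=(x,y,z)\in T$ and $w\neq z$.
\begin{enumerate}
\item The number $f^k_\tau(w)$ is continuous in $(\tau,w)$, and $f^k_{\g\tau}(\g w)=f^k_\tau(w)$ for all $\g\in\G$.
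\item For distinct $a,b\neq z$ we have
\[
f^k_{(a,b,z)}(w)=\frac{f^k_\tau(w)-f^k_\tau(a)}{f^k_\tau(b)-f^k_\tau(a)}.
\]
\item $\Hdim(f^k_\tau(I_\tau))\le\Hdim(\Lambda^{d-k})$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $f^k_\tau(w)$ is a cross ratio of the points $[z^k]$, $\xi^k_z(x)$, $\xi^k_z(y)$, $\xi^k_z(w)$ of the line $\bP(z^{k+1}/z^{k-1})$. The first three are distinct, and the whole configuration depends continuously and equivariantly on $(\tau,w)$. This gives (1). In (2), both sides are affine coordinates of $\xi^k_z(w)$ taking the value $0$ at $a$ and $1$ at $b$. For (3), the map $W\mapsto[W\cap z^{k+1}]\in A^k_z$ is smooth on the open set of $W\in\Gr_{d-k}(\C^d)$ transverse to $z^k$. Hence it is Lipschitz on the compact set $\{w^{d-k}\mid w\in I_\tau\}$.
\end{proof}

\section{Hausdorff dimension, proof of Theorem \ref{t.B}}

Throughout this section $\rho$ is $k$-hyperconvex, and we write $f_\tau$ for $f^k_\tau$.

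\subsection{Straight arcs}
We begin by showing that straightness spreads from a single arc to the whole family.

\begin{lem}\label{l.zoom}
If $f_\tau(I_\tau)\subset\R$ for one $\tau\in T$, then $f_\sigma$ is real valued for every $\sigma\in T$.
\end{lem}

\begin{proof}
Write $\tau=(x,y,z)$ and $\sigma=(a,b,c)$, and let $w\neq c$. Choose $\g$ with $\g^-$ in the interior of $I_\tau$ and $\g^+\notin\{a,b,w\}$. For large $n$, the element $\g^{-n}$ sends $a,b,w$ into $I_\tau$, so Lemma \ref{l.basic} (1) and (2) give
\[
f_{(a,b,\g^nz)}(w)=f_{(\g^{-n}a,\g^{-n}b,z)}(\g^{-n}w)\in\R.
\]
Since $z\neq\g^-$, we have $\g^nz\to\g^+$, and thus $f_{(a,b,\g^+)}(w)\in\R$. By (S2) we can take $\g^+$ arbitrarily close to $c$. Hence $f_\sigma(w)\in\R$.
\end{proof}

\subsection{A uniform triangle inequality}
For $a,b\in I_\tau$, denote by $[a,b]$ the subarc of $I_\tau$ between them.

\begin{lem}\label{l.split}
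Suppose that the $k$-th tangent projections are not straight. Then there are $s>1$ and $\eta>0$ such that, for every $\tau=(x,y,z)\in T$, the interior of $I_\tau$ contains points $a,b$ with
\begin{equation}\label{e.split}
|f_\tau(a)|^s+|1-f_\tau(b)|^s>1\quad\text{and}\quad\dist\big(f_\tau([x,a]),f_\tau([b,y])\big)>\eta.
\end{equation}
\end{lem}

\begin{proof}
Let $O_n\subset T$ be the set of triples for which such points exist with $s=1+1/n$ and $\eta=1/n$. By Lemma \ref{l.basic} (1), $O_n$ is $\G$-invariant. It is also open, because the same $a,b$ work for all nearby triples. We have $O_n\subset O_{n+1}$, since the $\ell^s$-norm of a vector does not decrease when $s$ decreases.

Let $\tau\in T$. By Lemma \ref{l.zoom} there is $w\in I_\tau$ with $f_\tau(w)\notin\R$. This point is interior to $I_\tau$, and
\[
|f_\tau(w)|+|1-f_\tau(w)|>1.
\]
Take $a$ slightly before $w$ and $b$ slightly after it. Then $|f_\tau(a)|+|1-f_\tau(b)|>1$, and the compact sets $f_\tau([x,a])$ and $f_\tau([b,y])$ are disjoint by injectivity. So $\tau\in O_n$ for large $n$.

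The sets $O_n/\G$ thus form an increasing open cover of the compact space $T/\G$, and $O_n=T$ for some $n$.
\end{proof}

\subsection{Covers}
We conclude with a covering argument of the kind used for Cantor sets.

\begin{proof}[Proof of Theorem \ref{t.B}]
Assume that the projections are not straight, and let $s,\eta$ be as in Lemma \ref{l.split}. Fix $\tau=(x,y,z)$ and set $f=f_\tau$. For a subarc $J=[p,q]$ of $I_\tau$ with $p\neq q$, let $|J|:=|f(q)-f(p)|>0$ be the length of its chord. By Lemma \ref{l.basic} (2), $f_{(p,q,z)}$ is $f$ followed by a similarity of ratio $1/|J|$. Applying \eqref{e.split} to the triple $(p,q,z)$, we get subarcs $J_1,J_2\subset J$ with
\[
|J_1|^s+|J_2|^s>|J|^s\quad\text{and}\quad\dist(f(J_1),f(J_2))>\eta|J|.
\]

We claim that for every such $J$ and every cover of $f(J)$ by sets $V_1,\dots,V_m$,
\begin{equation}\label{e.cover}
\sum_{i=1}^m\diam(V_i)^s\ge\eta^s|J|^s.
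\end{equation}
We argue by induction on $m$. If some $V_i$ meets both $f(J_1)$ and $f(J_2)$, as it must when $m=1$, then $\diam(V_i)\ge\eta|J|$ and we are done. Otherwise, the sets meeting $f(J_1)$ and those meeting $f(J_2)$ form two disjoint non-empty subfamilies, each with fewer than $m$ members. The induction hypothesis for $J_1$ and $J_2$ gives
\[
\sum_{i=1}^m\diam(V_i)^s\ge\eta^s\left(|J_1|^s+|J_2|^s\right)\ge\eta^s|J|^s,
\]
which proves the claim.

The Hausdorff measure of a compact set can be computed with finite open covers. So \eqref{e.cover} shows that $f(I_\tau)$ has positive $s$-dimensional measure, and Lemma \ref{l.basic} (3) yields $\Hdim(\Lambda^{d-k})\ge s>1$.
\end{proof}

\section{Real locus, proofs of Theorems \ref{t.C} and \ref{t.A}}

In \S\S\ref{s.frames}--\ref{s.real} the representation $\rho$ is fully hyperconvex. We first express the limit curve in matrix coordinates, and then show that the tangent projections control all of them.

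\subsection{Frames}\label{s.frames}
Let $e_1,\dots,e_d$ be the standard basis of $\C^d$, and let $F_\pm$ be the flags with
\[
F_+^j=\langle e_1,\dots,e_j\rangle,\qquad F_-^{d-j}=\langle e_{j+1},\dots,e_d\rangle.
\]
The group $\PSL(d,\C)=\PGL(d,\C)$ acts transitively on pairs of transverse flags, and the stabilizer of $(F_+,F_-)$ is the diagonal subgroup. Let $U$ be the group of upper triangular matrices with ones on the diagonal. The map $u\mapsto uF_-$ is a diffeomorphism from $U$ onto the open set of flags transverse to $F_+$.

\begin{lem}\label{l.frame}
For every $\tau=(x,y,z)\in T$ there is a unique $g_\tau\in\PSL(d,\C)$ such that $g_\tau F_+=\xi(z)$, $g_\tau F_-=\xi(x)$, and the matrices $u_\tau(w)\in U$ defined for $w\neq z$ by $\xi(w)=g_\tau u_\tau(w)F_-$ satisfy
\[
u_\tau(w)_{k,k+1}=f^k_\tau(w)\qquad\text{for all }k.
\]
The map $\tau\mapsto g_\tau$ is continuous, and $g_{\g\tau}=\rho(\g)g_\tau$. If $\Lambda\subset\calF(\R^d)$, then $g_\tau\in\PGL(d,\R)$.
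\end{lem}

\begin{proof}
Take any $g$ with $gF_+=\xi(z)$ and $gF_-=\xi(x)$, and write $\xi(w)=gu(w)F_-$. The line $w^{d-k}\cap z^{k+1}$ is spanned by
\[
gu(w)e_{k+1}\equiv g\big(e_{k+1}+u(w)_{k,k+1}e_k\big)\mod z^{k-1}.
\]
So $u(w)_{k,k+1}$ is an affine coordinate of $\xi^k_z(w)$. It vanishes at $w=x$, and therefore not at $w=y$, by hyperconvexity. It equals $f^k_\tau(w)$ exactly when $u(y)_{k,k+1}=1$.

The other choices for $g$ are the elements $gD$ with $D={\rm diag}(\delta_1,\dots,\delta_d)$, and they replace $u(w)$ by $D^{-1}u(w)D$. The required normalization thus reads
\begin{equation}\label{e.D}
\delta_k/\delta_{k+1}=u(y)_{k,k+1}\qquad\text{for all }k,
\end{equation}
which determines $D$ up to a scalar. Equivariance follows from uniqueness. Locally $g$ can be chosen continuously in $(x,z)$, which gives continuity. If the flags are real, then $g$ and $D$ can be chosen real.
\end{proof}

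\begin{lem}\label{l.second}
There is a constant $C$ with the following property. For $\tau=(x,y,z)\in T$ and $a,b\neq z$, the matrix $v=u_\tau(a)^{-1}u_\tau(b)$ satisfies
\[
v_{k,k+1}=f^k_\tau(b)-f^k_\tau(a)\qquad\text{and}\qquad|v_{ij}|\le C\prod_{k=i}^{j-1}|v_{k,k+1}|\quad\text{for }i<j.
\]
\end{lem}

\begin{proof}
The first formula holds because the $(k,k+1)$ entry is a homomorphism $U\to(\C,+)$. For the second we may assume $a\neq b$, and we set $\sigma=(a,b,z)$. The element $g=g_\tau u_\tau(a)$ sends $F_+,F_-,vF_-$ to $\xi(z),\xi(a),\xi(b)$. By \eqref{e.D}, we have $u_\sigma(b)=D^{-1}vD$ with $\delta_k/\delta_{k+1}=v_{k,k+1}$. In other words,
\[
v_{ij}=u_\sigma(b)_{ij}\prod_{k=i}^{j-1}v_{k,k+1}.
\]
By Lemma \ref{l.frame}, the map $(a,b,z)\mapsto u_{(a,b,z)}(b)$ is continuous and $\G$-invariant on $T$. Hence it is bounded, by (S1).
\end{proof}

\subsection{Straight projections and real representations}\label{s.real}

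\begin{proof}[Proof of Theorem \ref{t.C}]
Fix $\tau=(x,y,z)$, and order the open arc $\deG\setminus\{z\}$ so that $x<y$. The functions $f^k_\tau$ are real, continuous, and injective, with $f^k_\tau(x)<f^k_\tau(y)$, so they are all increasing. We parametrize the arc by their sum
\[
t=f^1_\tau+\dots+f^{d-1}_\tau,
\]
and regard $u=u_\tau$ as a continuous function of $t$ on an open interval. Each $f^k_\tau$ is $1$-Lipschitz in $t$. By Lemma \ref{l.second}, for $|h|\le1$ we have
\begin{equation}\label{e.taylor}
v:=u(t)^{-1}u(t+h)={\rm Id}+N+O(h^2),
\end{equation}
where $N=O(h)$ is the {\em real} matrix with the increments of the $f^k_\tau$ just above the diagonal and zeros elsewhere.

In particular $u(t+h)-u(t)=u(t)(v-{\rm Id})$ shows that $u$ is locally Lipschitz. So $\xi(I_\tau)$ has finite length. Since $\tau$ is arbitrary and two such arcs cover $\Lambda$, the limit set is rectifiable.

Next consider $M(t):=u(t)\overline{u(t)}^{\,-1}$. As $N$ is real, \eqref{e.taylor} gives
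\[
M(t+h)-M(t)=u(t)\,(v-\overline v)\,\overline{u(t+h)}^{\,-1}=O(h^2)\qquad\text{as }h\to0.
\]
Thus $M$ has zero derivative everywhere and is constant. It equals ${\rm Id}$ at the point $x$, so $u$ is real.

Conjugate $\rho$ so that $g_\tau=1$. We have just shown that $\Lambda\subset\calF(\R^d)$, so Lemma \ref{l.frame} provides a continuous map $\sigma\mapsto g_\sigma$ from $T$ to $\PGL(d,\R)$. By (S1), $\tau$ and $\g\tau$ lie in the same component of $T$. Hence $\rho(\g)=g_{\g\tau}$ lies in the identity component of $\PGL(d,\R)$, which is $\PSL(d,\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
Suppose that $\Hdim(\Lambda)=1$. Each $\Lambda^{d-k}$ is a Lipschitz image of $\Lambda$, so it has dimension at most 1. By Theorem \ref{t.B} the tangent projections are straight for every $k$, and by Theorem \ref{t.C} the representation is conjugate into $\PSL(d,\R)$.

Conversely, conjugation does not change $\Hdim(\Lambda)$, so suppose that $\rho(\G)\subset\PSL(d,\R)$. The attracting flags $\xi(\g^+)$ are then real, and by (S2) so are all the flags in $\Lambda$. Each $f^k_\tau(w)$ is therefore a cross ratio of four real points, and the projections are straight. By Theorem \ref{t.C}, the Jordan curve $\Lambda$ is rectifiable, so $\Hdim(\Lambda)=1$.
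\end{proof}

\subsection{Two complements}\label{s.complements}
Nothing in this subsection is needed for Theorem \ref{t.A}.

Order the eigenvalues $\lambda^j$ of $\rho(\g)$ by decreasing modulus, and let $h^k(\rho)$ be the exponential growth rate in $R$ of the number of conjugacy classes with $\log|\lambda^k/\lambda^{k+1}|\le R$. For a $k$-hyperconvex representation one has $\Hdim(\Lambda^{d-k})\le h^k(\rho)$ by \cite{PSW}. With this inequality we recover the entropy version of the theorem.

\begin{cor}[{\cite[Theorem B]{FPV}}]
If $\rho$ is $k$-hyperconvex and $h^k(\rho)=1$, then $\lambda^k/\lambda^{k+1}$ is real for every $\g\neq1$.
\end{cor}

\begin{proof}
By Theorem \ref{t.B}, every $f^k_\tau$ is real valued. The element $\rho(\g)$ acts on $A^k_{\g^+}$ by an affine map that fixes $\xi^k_{\g^+}(\g^-)$ and has multiplier $\lambda^k/\lambda^{k+1}$. For $\tau=(\g^-,y,\g^+)$, this multiplier is $f^k_\tau(\g y)$.
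\end{proof}

It is observed in \cite{FPV} that, for $d=3$, dimension 1 characterizes Hitchin representations. Equation \eqref{e.taylor} extends this to all $d$ (compare \cite{GS} for smooth curves). Let $U_{>0}$ be the set of real matrices in $U$ that are positive on every minor not vanishing identically on $U$. We use two facts.
\begin{itemize}
\item If $v\in U$ has non-negative real minors and $vF_-$ is transverse to $F_-$, then $v\in U_{>0}$ \cite{Lus}.
\item A representation in $\PSL(d,\R)$ is Hitchin if it has a continuous equivariant map $\deG\to\calF(\R^d)$ sending every cyclically ordered tuple to a $\PGL(d,\R)$-translate of a tuple $(F_+,F_-,v_1F_-,\dots,v_1\cdots v_nF_-)$ with $v_i\in U_{>0}$ \cite[Theorem 1.15]{FG}.
\end{itemize}

\begin{cor}
A fully hyperconvex representation with $\Hdim(\Lambda)=1$ is conjugate to a Hitchin representation.
\end{cor}

\begin{proof}
By Theorem \ref{t.A} we may assume that $\rho$ is real, so that the projections are straight and the frames are real. Given a cyclically ordered tuple $(z,x_0,\dots,x_n)$, set $\tau=(x_0,x_1,z)$ and $v_i=u_\tau(x_{i-1})^{-1}u_\tau(x_i)$. Then $\xi(x_i)=g_\tau v_1\cdots v_iF_-$. Divide the $t$-interval from $x_{i-1}$ to $x_i$ into $m$ equal parts. By \eqref{e.taylor}, $v_i$ is a product of $m$ factors ${\rm Id}+N+O(m^{-2})$, where each $N=O(1/m)$ has non-negative entries. Letting $m\to\infty$, we see that $v_i$ is a limit of products of non-negative bidiagonal matrices, so its minors are non-negative. As $\xi(x_{i-1})$ and $\xi(x_i)$ are transverse, $v_i\in U_{>0}$.
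\end{proof}

\end{document}
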